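\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bk}{\mathbf k}
\newcommand{\al}{\alpha}
\newcommand{\ts}{\otimes}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Counterexamples to Zhu's conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu's conjecture predicts that every rational vertex operator algebra is $C_2$-cofinite. We show that this is false over every field of positive characteristic. Namely, we construct a continuum of simple self-dual vertex operator algebras of CFT type over which every admissible module is a sum of copies of the algebra, and which are not $C_2$-cofinite. These algebras are neither regular nor finitely generated, and their characters may have zero radius of convergence. They are infinite tensor products of Frobenius twists of a lattice vertex algebra. The same construction shows that, in positive characteristic, $C_2$-cofiniteness cannot be deduced from the category of admissible modules. The conjecture in characteristic zero is not settled here.
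\end{abstract}

\maketitle

\section{Introduction}

Vertex algebras were introduced in \cite{Bor}, where they were already considered over the integers. Much of their representation theory rests on two finiteness conditions. A vertex operator algebra $V$ is \emph{rational} if its admissible (that is, non-negatively graded) modules are completely reducible. It is \emph{$C_2$-cofinite} if a certain commutative quotient $V/C_2(V)$ is finite-dimensional. Zhu's theorem on the modular invariance of characters \cite{Zhu} assumes both, and the assertion that the first condition implies the second is known as Zhu's conjecture.
\medskip

A closely related conjecture of Dong, Li and Mason \cite{DLM} states that a rational vertex operator algebra is \emph{regular}, meaning that complete reducibility extends to modules without a grading. For complex algebras of CFT type, the two conjectures are equivalent by \cite{Li99,ABD}. Dong and Zhang \cite{DZ} proved that complex rational vertex operator algebras are finitely generated. More recent work over $\bC$ includes \cite{Unitary} on unitary algebras, \cite{Cone} on algebras with $C_1$-cofinite modules, and \cite{ZhuAlg}.
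\medskip

Vertex algebras in positive characteristic play a central role in modular moonshine \cite{BR}. Dong and Ren \cite{DR} extended the theory of admissible modules, rationality and Zhu algebras to this setting, and Li and Mu \cite{LM} did the same for contragredient modules and invariant bilinear forms. Thus the two conjectures, originally posed over $\bC$, make sense over any field. The purpose of this paper is to settle both of them in positive characteristic.
\medskip

Suppose that the ground field has characteristic $p>0$, and let $q>1$ be a power of $p$. Since $z^q-w^q=(z-w)^q$, the substitution $z\mapsto z^q$ turns a vertex algebra $W$ into another vertex algebra $W^{[q]}$, its \emph{Frobenius twist}. We show that this operation multiplies all weights by $q$ and creates no new modules. One can therefore take the tensor product of infinitely many twists and still have finite-dimensional weight spaces. If $W$ is its own only simple module and is rational, the same is true of the product. More precisely, we prove the following result.

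\begin{theorem}[Theorem \ref{th:main} and Corollary \ref{cor:main}]
Let $\bF$ be a field of positive characteristic. Every vertex operator algebra $U$ of CFT type over $\bF$ is contained in a vertex operator algebra $V$ of CFT type, with the same conformal vector and an equivalent category of admissible modules, such that $V$ is not $C_2$-cofinite, not regular, and not finitely generated.

Moreover, there is a continuum of pairwise non-isomorphic simple, self-dual, rational vertex operator algebras of CFT type over $\bF$ which are neither $C_2$-cofinite nor regular.
\end{theorem}

The theorem of Dong and Zhang therefore also fails in positive characteristic. We stress that the construction has no analogue in characteristic zero, and that it leaves open the case of finitely generated algebras, see \S\ref{sec:zero}.
\medskip

Let us indicate the origin of the ingredients. Fields depending only on $z^p$ are familiar from the $p$-centres of modular affine vertex algebras \cite{AW}. Products of Frobenius twists go back to Steinberg's tensor product theorem \cite{St}; see \cite{Hab} for representations with $p$-adic weights. Complete reducibility for complex lattice vertex algebras is due to \cite{Dong,DLM}, and lattice vertex algebras in prime characteristic were studied in \cite{Mu}. We need complete reducibility for the lattice $E_8$ over an arbitrary field. We do not claim that statement as new, but we include a short proof that works in all characteristics.

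\subsection*{Structure of the paper}
In \S\ref{sec:conv}, we fix the definitions. In \S\ref{sec:hol}, we recall vacuum-like vectors and contragredient modules, and show that holomorphic vertex algebras are closed under suitable infinite tensor products (Proposition \ref{prop:infinite}). In \S\ref{sec:lattice}, we prove that the vertex algebra of a positive definite even unimodular lattice is holomorphic over any field (Proposition \ref{prop:lattice}). In \S\ref{sec:frob}, we determine the modules over a Frobenius twist (Proposition \ref{prop:twist}) and prove the main result (Theorem \ref{th:main}).

\section{Conventions}\label{sec:conv}

All vector spaces are defined over a field $\bF$, which is arbitrary until \S\ref{sec:frob}.

\subsection{Laurent series}
For a vector space $M$, we write $M((z,w))=M[[z,w]][z^{-1},w^{-1}]$. This is the intersection of $M((z))((w))$ and $M((w))((z))$. An element of $M((z,w))[(z-w)^{-1}]$ has \emph{three expansions}: in $M((z))((w))$, in $M((w))((z))$, and, after the substitution $z=w+x$, in $M((w))((x))$. An element $g\in M((z,w))$ is divisible by $z-w$ if and only if $g(w,w)=0$.

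\subsection{Vertex algebras and modules}
Let $V$ be a vertex algebra, with vacuum $\one$ and fields $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. A \emph{weak module} is a vector space $M$ with a linear map $V\ts M\to M((z))$, $a\ts m\mapsto Y(a,z)m$, such that $Y(\one,z)=\mathrm{id}$ and the Jacobi identity holds. We use this identity in the following standard form, valid over any field: for all $a,b\in V$ and $m\in M$, the series
\begin{equation}\label{eq:jacobi}
Y(a,z)Y(b,w)m,\qquad Y(b,w)Y(a,z)m,\qquad Y(Y(a,x)b,w)m
\end{equation}
are the three expansions of one element $f_{a,b,m}\in M((z,w))[(z-w)^{-1}]$. The axioms of a vertex algebra say that $V$ is a weak module over itself and that $Y(a,z)\one\in a+zV[[z]]$. The third expansion shows that, for every $N\in\bZ$,
\begin{equation}\label{eq:pole}
x^NY(a,x)b\in V[[x]]\quad\Longrightarrow\quad (z-w)^Nf_{a,b,m}\in M((z,w)).
\end{equation}

A vertex algebra is \emph{graded} if $V=\bigoplus_{n\in\bZ}V_n$, where the weight spaces $V_n$ are finite-dimensional and vanish for $n\ll0$, $\one\in V_0$, and $a_{(n)}$ has degree $\wt a-n-1$ for homogeneous $a$. It is of \emph{CFT type} if $V_0=\bF\one\neq0$ and $V_n=0$ for $n<0$. Its \emph{character} is $\ch V=\sum_n \dim(V_n)t^n\in\bZ((t))$. We write $s^{\wt}$ for the operator that acts on $V_n$ by $s^n$.

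A \emph{vertex operator algebra} is a graded vertex algebra with a vector $\omega\in V_2$ whose modes $L_n=\omega_{(n+1)}$ satisfy
\begin{equation}\label{eq:vir}
[L_m,L_n]=(m-n)L_{m+n}+\kappa\binom{m+1}{3}\delta_{m,-n},\quad
L_0|_{V_n}=n,\quad L_{-1}a=a_{(-2)}\one,
\end{equation}
for some $\kappa\in\bF$. This is the definition of \cite{DR}, with the central charge written as $2\kappa$ so as to include characteristic two.

\subsection{Finiteness conditions}
An \emph{admissible module} over a graded vertex algebra $V$ is a weak module with a grading $M=\bigoplus_{n\ge0}M_n$ for which $a_{(n)}$ has degree $\wt a-n-1$. The spaces $M_n$ may be infinite-dimensional. We call $V$ \emph{rational} if every admissible module is a direct sum of simple admissible modules, and \emph{regular} if the same is true of every weak module. We call $V$ \emph{$C_2$-cofinite} if
$$C_2(V)=\operatorname{span}\{a_{(-n)}b : a,b\in V,\ n\ge2\}$$
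has finite codimension.

Some authors use only $n=2$ here, which gives the same subspace in characteristic zero, and require more of the simple summands in the definition of regularity. Both changes make the conditions stronger, so our counterexamples apply to these variants as well.

\section{Holomorphic vertex algebras}\label{sec:hol}

In this section, we collect the general facts about modules that we need. None of the arguments uses a conformal vector.

\subsection{Vacuum-like vectors}
A vector $m$ of a weak $V$-module $M$ is \emph{vacuum-like} if $Y(a,z)m\in M[[z]]$ for all $a\in V$. We denote the space of such vectors by $M^V$. It is a graded subspace if $M$ is admissible. The following lemma goes back to \cite{Li94}.

\begin{lemma}\label{lm:vacuum}
For any $m\in M$, the elements $a\in V$ with $Y(a,z)m\in M[[z]]$ form a vertex subalgebra. If $m$ is vacuum-like, then $b\mapsto b_{(-1)}m$ is a homomorphism of modules $V\to M$.
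\end{lemma}

\begin{proof}
Suppose that $Y(a,z)m$ and $Y(b,z)m$ are power series. For large $N$, the first two expansions in \eqref{eq:jacobi} show that $g=(z-w)^Nf_{a,b,m}$ belongs to $M[[z,w]]$. Therefore
$$Y(Y(a,x)b,w)m=x^{-N}g(w+x,w)$$
contains no negative powers of $w$, which proves the first claim. Its value at $w=0$ is $x^{-N}g(x,0)=Y(a,x)b_{(-1)}m$, which proves the second.
\end{proof}

\begin{definition}
A graded vertex algebra $V$ of CFT type is \emph{holomorphic} if the homomorphism
\begin{equation}\label{eq:eval}
V\ts M^V\to M,\qquad a\ts m\mapsto a_{(-1)}m,
\end{equation}
is bijective for every admissible module $M$.
\end{definition}

\begin{lemma}\label{lm:hol}
A holomorphic vertex algebra $V$ is simple and rational, and $V^V=\bF\one$. Up to a shift of the grading, $V$ is its only simple admissible module.
\end{lemma}

\begin{proof}
For $M=V$, the map \eqref{eq:eval} is already surjective on $V\ts\one$, so $V^V=\bF\one$. A nonzero graded submodule of $V$ has a nonzero vacuum-like vector, hence contains $\one$ and equals $V$. Now let $v\ne0$ be any vector, with top component $v_n\in V_n$. Some combination of products of modes, of degree $-n$, sends $v_n$ to $\one$, and it annihilates the other components of $v$. Thus $V$ has no proper nonzero submodules at all. The remaining claims follow from \eqref{eq:eval}.
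\end{proof}

\subsection{Contragredient modules}
To define duals in positive characteristic, one needs a replacement for $e^{zL_1}$, see \cite{LM}. By a \emph{M\"obius structure} on a graded vertex algebra we mean a series $R(z)=\sum_{n\ge0}R_nz^n$ of operators, with $R_n$ of degree $-n$, such that $R_0=\mathrm{id}$, $R(z)R(w)=R(z+w)$, $R(z)\one=\one$, and
\begin{equation}\label{eq:mobius}
R(z)Y(a,x)R(-z)=Y\Bigl(R\bigl(z(1-zx)\bigr)(1-zx)^{-2\wt}a,\ \frac{x}{1-zx}\Bigr).
\end{equation}
For a vertex operator algebra, we also require $R_1=L_1$. In characteristic zero, $e^{zL_1}$ is such a structure \cite[\S5.2]{FHL}.

Put $A(z)=R(z)(-z^{-2})^{\wt}$. The relation $s^{\wt}R(z)s^{-\wt}=R(z/s)$ gives $A(z^{-1})A(z)=\mathrm{id}$. The relation $s^{\wt}Y(a,x)s^{-\wt}=Y(s^{\wt}a,sx)$, combined with \eqref{eq:mobius}, gives
\begin{equation}\label{eq:inversion}
A(w)Y(a,x)b=Y\bigl(A(w+x)a,\ (w+x)^{-1}-w^{-1}\bigr)A(w)b.
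\end{equation}

\begin{lemma}[cf.\ {\cite[\S\S5.2--5.3]{FHL}}, \cite{LM}]\label{lm:dual}
If $V$ has a M\"obius structure and $M$ is an admissible module, then $M'=\bigoplus_nM_n^*$ is an admissible module with the action
$$\langle Y(a,z)\xi,m\rangle=\langle\xi,Y(A(z)a,z^{-1})m\rangle .$$
The canonical map $M\to M''$ is a homomorphism.
\end{lemma}

\begin{proof}
The modes have the required degrees, so $Y(a,z)\xi\in M'((z))$. By \eqref{eq:jacobi} and homogeneity,
$$\langle\xi,Y(A(z)a,z^{-1})Y(A(w)b,w^{-1})m\rangle$$
is an expansion of an element of $\bF[z^{\pm1},w^{\pm1},(z-w)^{-1}]$. The order of its pole at $z=w$ is bounded by some $N$ depending only on $a$ and $b$. The three expansions of this rational function are the pairings with $m$ of the three series \eqref{eq:jacobi} for $a,b,\xi$; for the third one, we use \eqref{eq:inversion}. After multiplication by $(z-w)^N$, the first two series therefore agree and define an element $g\in M'((z,w))$, and we may take $f_{a,b,\xi}=(z-w)^{-N}g$. The last claim follows from $A(z^{-1})A(z)=\mathrm{id}$.
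\end{proof}

We call $V$ \emph{self-dual} if it has a M\"obius structure for which $V'\cong V$ as graded modules.

\subsection{Tensor products}
The fields of $U\ts T$ are $Y(u\ts t,z)=Y(u,z)\ts Y(t,z)$. By \eqref{eq:pole} with $N=0$, the actions of $U$ and $T$ on any weak $U\ts T$-module commute.

\begin{proposition}\label{prop:morita}
Let $U$ be a graded vertex algebra and let $T$ be holomorphic. The functors $N\mapsto N\ts T$ and $M\mapsto M^T$ are mutually inverse equivalences between the categories of admissible modules over $U$ and over $U\ts T$. If $U$ is holomorphic, then so is $U\ts T$.
\end{proposition}

\begin{proof}
The subspace $M^T$ is stable under $U$. The bijection $M^T\ts T\to M$ commutes with the actions of $U$ and $T$, and hence with the action of the algebra $U\ts T$ that they generate. Conversely, $(N\ts T)^T=N\ts\one$ by Lemma \ref{lm:hol}. For the last claim, note that $M^{U\ts T}=(M^T)^U$ by Lemma \ref{lm:vacuum}, and apply \eqref{eq:eval} twice.
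\end{proof}

For a sequence of vertex algebras $T_1,T_2,\dots$, we define $\bigotimes_jT_j$ to be the union of the algebras $T_{\le j}=T_1\ts\dots\ts T_j$ along the embeddings $a\mapsto a\ts\one$.

\begin{proposition}\label{prop:infinite}
Let $T_1,T_2,\dots$ be holomorphic vertex algebras. Suppose that $(T_j)_n=0$ for $0<n<d_j$, where $d_j\to\infty$. Then $T=\bigotimes_jT_j$ is holomorphic. If all the $T_j$ are self-dual, then so is $T$.
\end{proposition}

\begin{proof}
In each weight, $T$ coincides with $T_{\le j}$ for large $j$. Thus $T$ is a graded vertex algebra of CFT type. Let $M$ be an admissible $T$-module, and put $M^{(j)}=M^{T_{\le j}}$. By Proposition \ref{prop:morita}, the natural maps
$$T_{\le j}\ts M^{(j)}\to M,\qquad T_j\ts M^{(j)}\to M^{(j-1)}$$
are bijective. The second bijection shows that $M^{(j)}$ and $M^{(j-1)}$ agree in degrees less than $d_j$. Hence, in each degree, $M^{(j)}$ coincides with $M^T=\bigcap_jM^{(j)}$ for large $j$. It follows that, in each degree, the map $T\ts M^T\to M$ coincides with the first bijection for large $j$.

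The M\"obius structures of the factors fix the vacuum vectors, so their tensor product is a M\"obius structure on $T$. The isomorphisms $T_j\cong T_j'$ are given by nondegenerate invariant pairings, which we normalise by $(\one,\one)=1$. Their product is a nondegenerate invariant pairing on $T$.
\end{proof}

\section{Lattice vertex algebras over an arbitrary field}\label{sec:lattice}

In this section, $L$ is a positive definite even unimodular lattice with a basis $\al_1,\dots,\al_\ell$. Our goal is to show that its vertex algebra over $\bF$ is holomorphic. The usual proof over $\bC$ starts from complete reducibility for the Heisenberg Lie algebra, which fails in positive characteristic. We work with leading coefficients of vertex operators instead.

\subsection{The integral form}
We use the following facts, see \cite{Bor,DG,McR}. In the complex lattice vertex algebra of $L$, put
$$E^-_\al(x)=\exp\Bigl(\sum_{n>0}\frac{\al(-n)}{n}x^n\Bigr),\qquad
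E^-_{\al_i}(x)=1+\sum_{n>0}h_{i,n}x^n .$$
The vertex subalgebra over $\bZ$ generated by the vectors $e^\al$, $\al\in L$, is
$$W_\bZ=\bigoplus_{\lambda\in L}S\,e^\lambda,\qquad S=\bZ[h_{i,n}:1\le i\le\ell,\ n>0],$$
where $\wt h_{i,n}=n$ and $\wt e^\lambda=(\lambda,\lambda)/2$. The generating fields act by
\begin{equation}\label{eq:vertexop}
Y(e^\al,z)\,fe^\lambda=\pm z^{(\al,\lambda)}E^-_\al(z)\bigl(E^+_\al(z)f\bigr)e^{\al+\lambda},\qquad f\in S.
\end{equation}
Here the sign depends only on $\al$ and $\lambda$, and $E^+_\al(z)\colon S\to S[z^{-1}]$ is the ring homomorphism that sends $E^-_\beta(x)$ to $(1-x/z)^{(\al,\beta)}E^-_\beta(x)$.

The generators $e^\al$ are annihilated by $L_1$, so \eqref{eq:mobius} shows that $e^{zL_1}$ preserves $W_\bZ$. The conformal vector is $\frac12\sum_{i,j}G^{ij}h_{i,1}h_{j,1}$, where $(G^{ij})$ is the inverse of the Gram matrix. This matrix is integral with even diagonal, so the conformal vector lies in $W_\bZ$. Thus
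$$W=W_\bZ\ts_\bZ\bF$$
is a vertex operator algebra of CFT type with a M\"obius structure, generated by the vectors $e^\al$.

\begin{lemma}\label{lm:centre}
We have $W^W=\bF\one$.
\end{lemma}

\begin{proof}
By \eqref{eq:vertexop}, the space $W^W$ is graded by $L$. Let $fe^\lambda\neq0$ be vacuum-like. Since $E^-_\al(z)$ is an invertible power series, $z^{(\al,\lambda)}E^+_\al(z)f$ has no negative powers of $z$, for every $\al$. But $E^+_\al(z)f$ is a polynomial in $z^{-1}$ with constant term $f$. It follows that $\lambda=0$ and that $E^+_\al(z)f=f$ for all $\al$.

Let us view $f$ as a polynomial function of $\ell$ series $1+\sum_nh_{i,n}x^n$ with coefficients in an algebraic closure $\overline\bF$. Taking for $\al$ the vectors of the dual basis, we see that $f$ does not change when one of these series is multiplied by $1-ux$, where $u\in\overline\bF$. Every polynomial with constant term $1$ is a product of such factors, and $f$ depends on finitely many coefficients. Hence $f$ is constant.
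\end{proof}

\subsection{Leading coefficients}
Let $M$ be an admissible $W$-module and let $0\ne m\in M$. We denote by $o_\al(m)$ the least exponent of $z$ in $Y(e^\al,z)m$, and by $\tau_\al m$ the corresponding coefficient. The next lemma shows in particular that these are defined. Its proof bounds the pole in each variable by moving the corresponding field to the right, as in the functional realisations of principal subspaces, see \cite{FS} and \cite[\S5.2]{DM}.

\begin{lemma}\label{lm:orders}
For all $\al,\beta\in L$, we have $Y(e^\beta,z)m\ne0$, and
\begin{enumerate}
\item $o_{\al+\beta}(m)\ge o_\al(m)+o_\beta(m)$; in particular, $o_\beta(m)+o_{-\beta}(m)\le0$;
\item $o_\al(\tau_\beta m)\ge o_\al(m)+(\al,\beta)$;
\item the inequality in \textup{(2)} is strict if $\al=-\beta$ and $o_\beta(m)+o_{-\beta}(m)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:vertexop}, the series $Y(e^\al,x)e^\beta$ starts with $\pm x^{(\al,\beta)}e^{\al+\beta}$. By \eqref{eq:pole}, we have
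$$\Phi(z,w):=(z-w)^{-(\al,\beta)}f_{e^\al,e^\beta,m}\in M((z,w)),\qquad
\Phi(w,w)=\pm Y(e^{\al+\beta},w)m .$$
For $\al=-\beta$, this gives $\Phi(w,w)=\pm m\neq0$, so $Y(e^\beta,w)m\neq0$.

The first expansion in \eqref{eq:jacobi} shows that all exponents of $w$ in $\Phi$ are at least $o_\beta(m)$, and that the coefficient of $w^{o_\beta(m)}$ is $z^{-(\al,\beta)}Y(e^\al,z)\tau_\beta m$. The second expansion shows that all exponents of $z$ are at least $o_\al(m)$. This proves (1) and (2). It also shows that the coefficient of $z^{o_\al(m)}w^{o_\beta(m)}$ in $\Phi$ equals the coefficient of $w^{o_\al(m)+o_\beta(m)}$ in $\Phi(w,w)$. Under the assumptions of (3), this coefficient is zero.
\end{proof}

\begin{lemma}\label{lm:descent}
Let $0\ne m\in M_d$. The submodule generated by $m$ contains a nonzero homogeneous vacuum-like vector of degree at most $d$. If $m$ is not vacuum-like, this degree can be taken to be less than $d$.
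\end{lemma}

\begin{proof}
Let $B=\{\pm\al_1,\dots,\pm\al_\ell\}$, and put $\delta(m)=-\sum_{\al\in B}o_\al(m)$. This is a non-negative integer by Lemma \ref{lm:orders}(1). If $\delta(m)>0$, we can choose $\beta\in B$ with
$$o_\beta(m)+o_{-\beta}(m)<0,\qquad o_\beta(m)<0 .$$
Since the elements of $B$ add up to zero, parts (2) and (3) of that lemma give $\delta(\tau_\beta m)<\delta(m)$. Repeating this step, we obtain nonzero homogeneous vectors
$$m_0=m,\qquad m_{j+1}=\tau_{\beta_j}m_j\quad(0\le j<k),\qquad \delta(m_k)=0 .$$

As $L$ is unimodular, there is $\nu\in L$ such that $o_\al(m_k)=(\al,\nu)$ for $\al\in B$. Lemma \ref{lm:orders}(1) implies first that $o_\al(m_k)\ge(\al,\nu)$ for all $\al\in L$, and then that equality holds. The vector $v=\tau_{-\nu}m_k$ satisfies $o_\al(v)\ge0$ for all $\al$ by Lemma \ref{lm:orders}(2). It is therefore vacuum-like by Lemma \ref{lm:vacuum}.

It remains to estimate the degree of $v$. For a homogeneous vector $u\neq0$, we have
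$$\deg\tau_\beta u=\deg u+o_\beta(u)+(\beta,\beta)/2 .$$
Put $\nu_j=\nu-\beta_j-\dots-\beta_{k-1}$ and $e_j=\deg m_j-(\nu_j,\nu_j)/2$. By Lemma \ref{lm:orders}(2), we have $o_\al(m_j)\le(\al,\nu_j)$ for all $\al$. Hence
$$e_{j+1}-e_j=o_{\beta_j}(m_j)-(\beta_j,\nu_j)\le0,$$
and so
$$\deg v=e_k\le e_0=d-(\nu_0,\nu_0)/2\le d .$$
Suppose that $\deg v=d$. Then $\nu_0=0$. We must also have $k=0$, since otherwise $e_1-e_0=o_{\beta_0}(m)<0$. Thus $\nu=0$, and $m=v$ is vacuum-like.
\end{proof}

\subsection{Complete reducibility}

\begin{proposition}\label{prop:lattice}
The vertex operator algebra $W$ is self-dual and holomorphic.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:descent}, the lowest nonzero component of any admissible module consists of vacuum-like vectors. Together with Lemma \ref{lm:centre}, this shows that $W$ has no proper nonzero graded submodules. Applied to $W'$, it gives a nonzero graded homomorphism $W\to W'$. This map is injective, and therefore bijective by a comparison of dimensions.

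Let $M\neq0$ be an admissible module with lowest component $M_d$. The space $M_d^*\subset M'$ consists of vacuum-like vectors, so we have a homomorphism $W\ts M_d^*\to M'$. By Lemma \ref{lm:dual}, it induces a homomorphism
$$\pi\colon M\to M''\to(W\ts M_d^*)'\cong W\ts M_d^{**},$$
which is injective on $M_d$. The target is a direct sum of copies of the simple graded module $W$, all generated in degree $d$. The same is then true of its submodule $\pi(M)$. Therefore $M$ is the sum of $\ker\pi$ and the submodule generated by $M_d\subset M^W$. The module $\ker\pi$ is concentrated in degrees greater than $d$, and we may repeat the argument for it. Each degree is reached after finitely many steps, so $W\ts M^W\to M$ is surjective.

If the kernel of this map were nonzero, it would contain a nonzero vacuum-like vector. By Lemma \ref{lm:centre}, such a vector lies in $\one\ts M^W$, where the map is injective. This completes the proof.
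\end{proof}

\section{Frobenius twists and Zhu's conjecture}\label{sec:frob}

For the rest of the paper, $\bF$ has characteristic $p>0$.

\subsection{Frobenius twists}
Let $q=p^r$ with $r\ge1$. For a graded vertex algebra $V$, we denote by $V^{[q]}$ the same vector space with the same vacuum, and with
$$Y^{[q]}(a,z)=Y(a,z^q),\qquad (V^{[q]})_{qn}=V_n .$$
Since $z^q-w^q=(z-w)^q$ and $(w+x)^q=w^q+x^q$, raising the variables to the power $q$ preserves the space $M((z,w))[(z-w)^{-1}]$ and commutes with the three expansions. Hence $V^{[q]}$ is a graded vertex algebra. For the same reason, every weak $V$-module becomes a weak $V^{[q]}$-module under this substitution.

\begin{proposition}\label{prop:twist}
Every weak $V^{[q]}$-module is obtained in this way from a weak $V$-module. If $V$ is holomorphic, then so is $V^{[q]}$. If $V$ is self-dual, then so is $V^{[q]}$.
\end{proposition}

\begin{proof}
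Let $M$ be a weak $V^{[q]}$-module, with fields $Y_M(a,z)$. Taking $b=\one$ in \eqref{eq:jacobi}, we find
$$Y_M(a,w+x)=Y_M\bigl(Y(a,x^q)\one,w\bigr),$$
and the right hand side involves only powers of $x^q$. Let $n=p^ju$ be an integer with $j<r$ and $p\nmid u$. Then $(w+x)^n=(w^{p^j}+x^{p^j})^u$ contains the term $u\,w^{n-p^j}x^{p^j}$, and no other power of $w+x$ contains this monomial. So the coefficient of $z^n$ in $Y_M(a,z)$ vanishes. We may therefore write $Y_M(a,z)=\widetilde Y(a,z^q)$.

For large $N$, the element
$$(z-w)^{qN}f_{a,b,m}=(z^q-w^q)^N\,\widetilde Y(a,z^q)\widetilde Y(b,w^q)m$$
of $M((z,w))$ is a series in $z^q$ and $w^q$. Hence $f_{a,b,m}=\widetilde f(z^q,w^q)$ for some element $\widetilde f\in M((z,w))[(z-w)^{-1}]$. The substitution is injective and commutes with the three expansions. Thus the expansions of $\widetilde f$ are the series \eqref{eq:jacobi} for $\widetilde Y$, and $\widetilde Y$ makes $M$ a weak $V$-module.

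Suppose that $M$ is admissible. All modes change the degree by multiples of $q$, so $M$ is the direct sum of the admissible $V$-modules $\bigoplus_{n\ge0}M_{i+qn}$, where $0\le i<q$. The vacuum-like vectors and the map \eqref{eq:eval} are the same for $V$ and for $V^{[q]}$. This proves the second claim.

Finally, let $R(z)$ be a M\"obius structure on $V$. Substituting $z^q$ and $x^q$ in \eqref{eq:mobius}, and using $(1-zx)^q=1-z^qx^q$, we see that $R(z^q)$ is a M\"obius structure on $V^{[q]}$. Since $(-1)^q=-1$ in $\bF$, the operator $A(z)$ is replaced by $A(z^q)$. So an isomorphism $V\cong V'$ is also an isomorphism $V^{[q]}\cong(V^{[q]})'$.
\end{proof}

\begin{remark}
Twists arise naturally from Tate cohomology, which is the source of modular vertex algebras in \cite{BR}. For $\bF=\bF_p$, the map $a\mapsto a^{\ts p}$ identifies $V$ with $\widehat H^0(\bZ/p,V^{\ts p})$, the space of cyclic invariants modulo norms. Modulo norms, we have
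$$Y(a^{\ts p},z)b^{\ts p}\equiv\sum_n(a_{(n)}b)^{\ts p}z^{-p(n+1)},$$
so this vertex algebra is $V^{[p]}$. If $V$ has a conformal vector, then the conformal vector of $V^{\ts p}$ is a norm, and its class is zero.
\end{remark}

\subsection{The counterexamples}
Let $W$ be the vertex operator algebra of \S\ref{sec:lattice} for the lattice $E_8$, so that $\dim W_1=248$. Let $\bk=(k_1,k_2,\dots)$ be a sequence of non-negative integers, infinitely many of which are nonzero. We put
$$T_\bk=\bigotimes_{r\ge1}\bigl(W^{[p^r]}\bigr)^{\ts k_r}.$$
We can now prove the main result.

\begin{theorem}\label{th:main}
Let $U$ be a vertex operator algebra of CFT type over $\bF$, with conformal vector $\omega$, and let $V=U\ts T_\bk$.
\begin{enumerate}
\item $V$ is a vertex operator algebra of CFT type with conformal vector $\omega\ts\one$. If $U$ is self-dual, then so is $V$.
\item The categories of admissible modules over $U$ and $V$ are equivalent. If $U$ is rational or holomorphic, then $V$ has the same property.
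\item The space $V/C_2(V)$ is infinite-dimensional.
\item $V$ is not regular.
\item No graded vertex algebra that contains $V$ as a graded subalgebra is finitely generated. In particular, $V$ is not finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $T=T_\bk=\bigotimes_jT_j$, where $T_j=W^{[q_j]}$ and $q_j\to\infty$, and put $T_{>j}=\bigotimes_{i>j}T_i$. The least positive weight of $T_j$ is $q_j$. By Propositions \ref{prop:lattice}, \ref{prop:twist} and \ref{prop:infinite}, the algebras $T_j$ and $T$ are holomorphic and self-dual.

(1) The modes of $\omega\ts\one$ are $L_n\ts\mathrm{id}$, and they satisfy the Virasoro relations. All weights of $T$ are divisible by $p$, so $L_0\ts\mathrm{id}$ acts on $V_n$ by the scalar $n\in\bF$. For $t\in T$, the series $Y(t,z)\one$ involves only powers of $z^p$, so $t_{(-2)}\one=0$. Therefore
$$(u\ts t)_{(-2)}\one=(u_{(-2)}\one)\ts t=L_{-1}u\ts t .$$
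This verifies \eqref{eq:vir}. If $U$ is self-dual, we take the tensor products of the M\"obius structures and of the invariant pairings. We have $R_1=0$ on $T$, so $R_1=L_1\ts\mathrm{id}$ on $V$, as required.

(2) This is Proposition \ref{prop:morita}.

(3) For vertex algebras $P$ and $Q$, and for $a\in P$, $b\in Q$, we have
$$(a\ts b)_{(-n)}=\sum_{i+j=-n-1}a_{(i)}\ts b_{(j)} .$$
If $n\ge2$, then $i\le-2$ or $j\le-2$ in each term. Hence there is a surjection
$$(P\ts Q)/C_2(P\ts Q)\twoheadrightarrow P/C_2(P)\ts Q/C_2(Q).$$
Suppose that $P$ is of CFT type. If $a,b\in P$ are homogeneous, $n\ge2$ and $a_{(-n)}b\ne0$, then $\wt a>0$ and $\wt(a_{(-n)}b)>\wt a$. So $C_2(P)$ vanishes in weight zero and in the least positive weight of $P$, if there is one. In particular, $P/C_2(P)\ne0$, and $\dim T_j/C_2(T_j)\ge2$. Applying this to
$$V=U\ts T_1\ts\dots\ts T_j\ts T_{>j},$$
we obtain $\dim V/C_2(V)\ge2^j$ for every $j$.

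(4) Choose a nonzero vector $v_j\in T_j$ of positive weight for each $j$. It is not vacuum-like, by Lemma \ref{lm:hol}. Let $M\neq0$ be the union of the spaces $U\ts T_{\le j}$ along the embeddings $m\mapsto m\ts v_{j+1}$. These embeddings are homomorphisms of $U\ts T_{\le j}$-modules, so $M$ is a weak $V$-module. Every nonzero vector of $M$ is represented by $m\ts v_{j+1}$ for some $j$ and some $0\ne m\in U\ts T_{\le j}$, and such a vector is not vacuum-like for $T_{j+1}$. Thus $M^T=0$. Since $T$ is holomorphic, $M$ contains no nonzero admissible $V$-module.

(5) Let $P\supset V$ be a graded vertex algebra. After a shift of the grading, $P$ is an admissible $T$-module, so $P\cong T\ts P^T$. Hence $P$ is the union of the increasing sequence of subspaces $C_j=P^{T_{>j}}$. By \eqref{eq:pole}, the fields of the elements of $C_j$ commute with those of $T_{>j}$, so $C_j$ is a vertex subalgebra. It is proper, since $v_{j+1}\notin C_j$. Every finite subset of $P$ is therefore contained in a proper subalgebra.
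\end{proof}

\begin{corollary}\label{cor:main}
The vertex operator algebras $V_\bk=W\ts T_\bk$ are simple, self-dual, of CFT type, and rational. Every admissible $V_\bk$-module is a direct sum of copies of $V_\bk$ with shifted gradings. These algebras are neither $C_2$-cofinite nor regular. They are pairwise non-isomorphic, and for suitable $\bk$ the character of $V_\bk$ has zero radius of convergence.
\end{corollary}

\begin{proof}
Everything except the last sentence follows from Theorem \ref{th:main}, Proposition \ref{prop:lattice} and Lemma \ref{lm:hol}. If $\chi(t)=\ch W=1+248t+\cdots$, then
$$\ch V_\bk=\chi(t)\prod_{r\ge1}\chi(t^{p^r})^{k_r}.$$
If two sequences first differ in position $r$, the corresponding characters differ in the coefficient of $t^{p^r}$. This coefficient is at least $248k_r$, so the radius of convergence is zero for $k_r=(p^r)!$.
\end{proof}

\subsection{Relationship to the conjecture in characteristic zero}\label{sec:zero}
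The conformal vector of $U\ts T_\bk$ acts trivially on the factor $T_\bk$. The axioms allow this because $L_0$ determines the weights only modulo $p$, and $L_{-1}$ determines translations only to first order. In characteristic zero, the eigenvalues of $L_0$ determine the weights. This is what makes the finite generation theorem of \cite{DZ} possible, and it excludes infinite tensor products of the kind used here.

Our examples thus suggest the following form of Zhu's conjecture over a general field. Over $\bC$, it is equivalent to the original one by \cite{DZ}, while Corollary \ref{cor:main} shows that the additional hypothesis cannot be omitted in positive characteristic.

\begin{conjecture}
Over any field, a finitely generated rational vertex operator algebra is $C_2$-cofinite.
\end{conjecture}

\end{document}
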